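# Reputational Spillovers with Many Opponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central player with a single reputation fights public wars of attrition against $n$ peripheral players. For $n=2$, Kuvalekar and Sanktjohanser (2026) find a unique regular equilibrium. We show, without regularity restrictions, that a unique equilibrium exists for all stakes and priors if and only if $n\le3$. We also solve the game for every $n$ when stakes are equal, except possibly that of the most reputable peripheral. Equilibrium then fails to exist exactly when the center's reputation lies in an explicit interval, and it is unique otherwise. In all these equilibria the center never gains relative to separate negotiations, and the weakest peripheral never loses. For any $n$ and any stakes, spillovers are payoff-irrelevant if and only if the center is most reputable or all peripherals are equally reputable.

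## 1 Introduction

A party to several public disputes has only one reputation. A debtor who gives in to one creditor has told the others that she can be made to give in. Kuvalekar and Sanktjohanser (2026), henceforth KS, study this problem for a center with two peripheral opponents. They characterize a unique equilibrium and show that the center never benefits from linking the disputes. They also compute an example with three peripherals and equal stakes, and suggest that the analysis extends to any number. We ask how far it extends.

With two peripherals, any settlement leaves at most a bilateral game, whose solution is known. With more, a peripheral's concession can force the center into an immediate concession to everyone who remains. Each weak peripheral then wants another weak peripheral to yield first. The peripherals have no dispute with each other, but they are drawn into a war of attrition among themselves.

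Our main finding is that the KS theorem extends in full to three peripherals and no further. With three, equilibrium exists and is unique for all stakes and priors. With four or more and equal stakes, there is an open set of priors at which the game has no Nash equilibrium, even in mixed strategies. For example, let the peripherals be committed with probabilities $0.5$, $0.4$, $0.3$ and $0.2$. There is no equilibrium precisely when the center's commitment probability lies strictly between $0.4325\ldots$ and $0.5$.

This conclusion comes from a complete solution of the equal-stakes star, in which we also let the strongest peripheral's stake be arbitrary. Only the currently weakest peripherals concede. Their common reputation rises, and each stronger peripheral joins them when it reaches his own. There can also be a phase with no counterpart in KS, in which the center waits while the peripherals compete to outlast each other.

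The same competition explains nonexistence. When the center is fairly strong, several peripherals must concede before she becomes vulnerable. A single rival's concession is then worth nothing to the weakest peripheral, so he will not wait. But if three or more randomize over conceding at once, each gains by waiting an instant to see whether the others have left.

The payoff conclusions of KS survive in all the equilibria we characterize. The center loses strictly exactly when her reputation lies strictly between those of the weakest and strongest peripherals. The gains need not be confined to the weakest peripheral: all but the strongest can gain.

### 1.1 Related Literature

The bilateral model is due to Abreu and Gul (2000), henceforth AG. Fanning and Wolitzky (2022) survey the subsequent literature. The closest paper is KS, from whom we take the model, the benchmark and the idea that posteriors must align. Their uniqueness theorem assumes that concession times have piecewise continuous densities after date zero, and they report an extension to finitely many atoms. We allow arbitrary distributions. This matters most for nonexistence, which would otherwise leave open an irregular equilibrium.

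Sequential activation appears in Kambe (2019) and Li (2023), who study many-player wars of attrition that end at the first exit. Our construction for three peripherals follows a saddle path backward in time, as Li's does. In our game play continues after an exit, and the reward for outlasting a rival is the value of a smaller reputational game. The source of nonexistence is related to the instant sorting found by Bulow and Klemperer (1999) in a limit of their generalized war of attrition. The elementary arguments about atoms and gaps are in the tradition of Hendricks, Weiss and Wilson (1988).

Section 2 sets out the model and Section 3 the benchmark. Section 4 states the main results. Section 5 treats small priors and approximate equilibria, and Section 6 discusses what remains open. The Appendix proves the propositions.

## 2 Model

**Players and negotiations.** A center $C$ (she) bargains with peripherals $1,\dots,n$ (he). Her dispute with $i$ has stake $\pi_i>0$. Let $\Pi=\sum_i\pi_i$ and $p_i=\pi_i/\Pi$. A dispute ends when either party concedes. The conceder gets the share $1-\alpha$ and the other party gets $\alpha\in(1/2,1)$. Simultaneous concession splits the stake equally, and perpetual disagreement yields zero. Payoffs are added across disputes and discounted at rate $r>0$.

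**Types and information.** Independently across players, player $a$ is a commitment type with probability $z_a\in(0,1)$ and is rational otherwise. A commitment type never concedes in any dispute. Types are private and concessions are public. We label peripherals so that $z_1\ge\dots\ge z_n$, and write $x_a=-\log z_a$.

**Time and strategies.** Time is continuous. As in KS, a concession can trigger further concessions without delay. Formally, play proceeds in stages. At the start of a stage, each remaining rational player chooses a date at which to concede, possibly $\infty$, as a random function of the public history. The center also chooses the disputes in which she will concede. The players with the earliest date concede, and a new stage starts at that date.

Let $z_a(t)=e^{-x_a(t)}$ be the posterior probability that $a$ is committed, given no concession up to and including date $t$. Thus $z_a(0)>z_a$ if $a$ concedes at date zero with positive probability.

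**Equilibrium.** Equilibrium means Nash equilibrium, and uniqueness refers to the distribution of outcomes. Our uniqueness and nonexistence results therefore apply to every refinement.

The equilibria we construct can be completed to weak perfect Bayesian equilibria, the concept used by KS. After an off-path concession by a peripheral, set all remaining posteriors to $1/2$ and play the equilibrium of Proposition 1. After any concession by $C$, let the peripherals wait and let $C$ concede everything. A rational player who is still present when all posteriors reach one concedes at once.

The following extends Lemma 1 of KS.

**Lemma 1.** *In equilibrium, once $C$ concedes in one dispute, she almost surely concedes in all remaining disputes at the same date.*

*Proof.* Consider a stage in which $C$ is known to be rational. By induction on the number of open disputes, the next concession leads her to concede everything at once. Let $b$ be the supremum of the support of her planned date.

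Each peripheral may be committed. Hence the probability that any peripheral plans a finite date after $t$, given no concession by $t$, tends to zero. For large $t$, conceding everything at $t$ thus beats every plan later than $t+1$, so $b<\infty$.

A peripheral who reaches a date in $(b-\varepsilon,b]$ obtains the share $\alpha$ by date $b$ if he waits. For small $\varepsilon$ he does not concede there. If $b>0$, then $C$ gains by moving her plans in that interval earlier. So $b=0$. ∎

## 3 Benchmark: Separate AG interactions

Choose the unit of time so that the bilateral concession rate $r(1-\alpha)/(2\alpha-1)$ equals one. AG show that the game with $n=1$ has a unique equilibrium. The less reputable player concedes at date zero with the probability that equates the two posteriors. Both then concede at hazard rate one until their posteriors reach one.

Write the payoff of a rational player $a$, per unit of his or her total stake, as
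$$(1-\alpha)+(2\alpha-1)g_a .$$
We call $g_a$ the player's *premium*. In equilibrium it lies in $[0,1]$. If the disputes are conducted separately, the premia are
$$g_i^{AG}=\Big(1-\frac{z_C}{z_i}\Big)^+,\qquad g_C^{AG}=\sum_i p_i\Big(1-\frac{z_i}{z_C}\Big)^+ .$$

## 4 Analysis and Main Result

We begin with what holds in every star.

**Proposition 1 (Alignment).** *Let $n$ and the stakes be arbitrary. Along the no-concession path of any equilibrium, there is a first date $t^*$ at which all posteriors equal $\max\{z_1,z_C\}$. From then on, all players concede at rate one until the posteriors reach one.*

1. *If $z_C\ge z_1$ or $z_1=z_n$, there is a unique equilibrium. It has $t^*=0$ and gives every player the benchmark payoff.*
2. *Otherwise, every equilibrium has $t^*>0$ and $g_1<g_1^{AG}$.*

It remains to describe play before $t^*$ when $z_1>\max\{z_C,z_n\}$. Suppose first that
$$\pi_2=\dots=\pi_n=1,\qquad \pi_1>0\text{ arbitrary}.\tag{E}$$
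For $n=2$ this is only a normalization.

The key object is the reputation that the center needs to avoid an immediate concession. Let $\Pi_k=\pi_1+k-1$ and $\nu_k(\ell)=\#\{j\le k:x_j>\ell\}$. Define functions on $[x_1,\infty)$ by $U_1\equiv e^{x_1}$ and
$$U_k'=\frac{\nu_k}{\Pi_k}U_k-(\nu_k-1)^+(U_k-U_{k-1}),\qquad U_k(x_1)=e^{x_1}.\tag{1}$$
This triangular linear system has piecewise constant coefficients, so it can be integrated explicitly. Define the *threshold*
$$\Phi(z_1,\dots,z_n)=1/U_n(x_n).$$
Then $1/U_k(\ell)$ is the threshold for the first $k$ peripherals after all reputations below $e^{-\ell}$ are raised to $e^{-\ell}$. We need three thresholds:
$$\Phi^0=\Phi(z_1,\dots,z_n),\quad \Phi^1=\Phi(z_1,\dots,z_{n-1}),\quad \Phi^2=\Phi(z_1,\dots,z_{n-2},z_{n-2}).$$
Set $\Phi^2=z_1$ when $n=2$. By Lemma 5 in the Appendix, $\Phi^0<\Phi^1\le\Phi^2\le z_1$, and the last inequality is strict exactly when $n\ge4$ and $z_{n-2}<z_1$.

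**Proposition 2 (Equilibrium structure).** *Assume (E) and $z_1>\max\{z_C,z_n\}$. An equilibrium exists if and only if $z_C\le\Phi^2$, and it is then unique. It is described by two levels $\hat\ell\le\ell_0$:*

| Case | Center's prior | $\hat\ell$ | $\ell_0$ |
|---|---|---|---|
| (i) | $z_C\le\Phi^0$ | $x_n$ | $x_n$ |
| (ii) | $\Phi^0<z_C\le\Phi^1$ | solves $U_n(\hat\ell)=1/z_C$ | $\max\{\hat\ell,x_{n-1}\}$ |
| (iii) | $\Phi^1<z_C\le\Phi^2$ | solves $U_n(\hat\ell)=1/z_C$ | solves $U_{n-1}(\ell_0)=1/z_C$ |

*At date zero, $C$ concedes with probability $(1-z_C/\Phi^0)^+$ and peripheral $j$ with probability $(1-e^{\ell_0-x_j})^+$. On $[0,t^*]$,*
$$x_j(t)=\min\{x_j,\ell(t)\},$$
*where the level $\ell(t)$ falls from $\ell_0$ to $x_1$. The $\nu=\nu_n(\ell)$ weakest peripherals concede at the common rate $\lambda=-\ell'(t)$, determined as follows.*

- *While $\ell>\hat\ell$, the center waits and $1/\lambda=(\nu-1)\big(1-z_CU_{n-1}(\ell)\big)$.*
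- *While $\ell<\hat\ell$, the center concedes so that $z_C(t)=1/U_n(\ell(t))$, and $\lambda=\Pi/\nu$.*

For $n=2$ we have $\Phi=z_1^{p_1}z_2^{p_2}$ and recover the KS equilibrium. For three equal stakes,
$$\frac1{\Phi(z_1,z_2,z_3)}=\frac1{z_1}\Big(\frac{z_2}{z_3}\Big)^{1/3}\left[\frac65\Big(\frac{z_1}{z_2}\Big)^{1/2}-\frac15\Big(\frac{z_2}{z_1}\Big)^{1/3}\right].$$
At $(0.5,0.4,0.2)$ this gives $\Phi\approx0.3433$. A center with $z_C=0.23$ therefore concedes at once with probability about $0.33$, the value KS find numerically. At $(0.5,0.4,0.4)$ the formula gives the endpoint $0.4325\ldots$ quoted in the Introduction.

With three peripherals, the restriction on stakes can be dropped.

**Proposition 3 (Three peripherals).** *If $n=3$, there is a unique equilibrium for all stakes and priors.*

The two weaker peripherals now generally concede at different rates. Their posteriors follow the saddle path of a planar system, given in Appendix A.4. Together, Propositions 1–3 determine the reach of the KS theorem.

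**Corollary.** *The star has a unique equilibrium for all stakes and priors if and only if $n\le3$. For each $n\ge4$, the equal-stakes star has no equilibrium on a nonempty open set of priors.*

We turn to payoffs. Let $\bar z=\prod_jz_j^{p_j}$.

**Proposition 4 (Equilibrium payoffs).** *Suppose that $n\le3$ or (E) holds, and that $z_1>\max\{z_C,z_n\}$. In any equilibrium:*

1. *$g_C\le g_C^{AG}$, with strict inequality if and only if $z_C>z_n$.*
2. *$g_i\ge g_i^{AG}$ if $z_i\le\max\{z_C,\bar z\}$, and $g_i>g_i^{AG}$ if $\max\{z_i,z_C\}<\bar z$. In particular, peripheral $n$ never loses.*
3. *Under (E), the peripherals who strictly lose are $1,\dots,k$ for some $1\le k<n$.*

The example in KS suggests that only the weakest peripheral benefits from spillovers. Part 2 shows that this depends on the priors. If $z_C,z_2,\dots,z_n$ are all below $\bar z$, every peripheral but the strongest strictly gains.

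## 5 Vanishing priors and approximate equilibria

By (1), $\Phi$ is homogeneous of degree one. The cases of Proposition 2 therefore depend only on ratios of priors. Nonexistence persists as commitment becomes rare with these ratios fixed.

What fails is exact optimality. Approximate equilibria exist in which the excess weak peripherals leave one at a time, very quickly.

**Proposition 5 (Approximate equilibria).** *Assume (E) and $\Phi^2<z_C<z_1$. For every $\varepsilon>0$ there is a strategy profile from which no rational player can gain more than $\varepsilon$ by deviating.*

## 6 Discussion

Existence in Proposition 2 does not depend on $r$ or $\alpha$. The nonexistence result does use the continuous-time protocol, in which a player can wait an arbitrarily short time to observe his rivals.

When $n\ge4$ and (E) fails, our only result is Proposition 1. It settles when spillovers matter and shows that the strongest peripheral then loses, but it does not describe play before $t^*$. The difficulty is that one active peripheral's concession may change the order in which the others are willing to concede. We do not know whether the center's payoff bound holds for all such stakes, or whether nonexistence survives a perturbation of the equal stakes.

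## A Appendix: Proofs

### A.1 Notation and Preliminaries

**Hazards.** Fix an equilibrium and consider its first stage. Let $\Lambda_a(t)=x_a-x_a(t)$, so that $a$ plans to wait beyond $t$ with probability $e^{-\Lambda_a(t)}$. The words *mass* and *atom* refer to the measure $d\Lambda_a$. Its closed support is $S_a$, and its density, where there is one, is $\lambda_a$.

Let $m(t)=\sum_jp_jx_j(t)$, and let $m_{-j}(t)$ be the stake-weighted mean without $j$. With $\kappa_j=p_j/(1-p_j)$,
$$m(t)-m_{-j}(t)=\kappa_j\big(x_j(t)-m(t)\big).$$
Let $\delta(t)=\max_ax_a(t)-\min_ax_a(t)$, where $a$ ranges over all players.

**Continuation games.** Suppose a set $J$ of peripherals concedes at $t$ and $C$ does not. The others then play a smaller star with priors $z(t)$. For almost every such event their play is an equilibrium of that star, with premia $g_a^J(t)$. Null events do not affect the value of waiting, because a player who waits faces the same events as his commitment type.

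We allow posteriors equal to one. For such a player, the premium is the best that a rational type could obtain, with $C$ restricted to conceding everywhere at once.

**The value of waiting.** Let $u_a(t)$ be the premium from waiting through $t$ and conceding everything immediately afterward, with optimal continuation if the stage ends first. Set $u_a(0-)=0$. Conditioning on the first concession gives
$$u_a(t)=\int_{[0,t]}\omega_a\,dA_a,\qquad \omega_a(t)=\exp\Big(-rt-\sum_{a'\ne a}\Lambda_{a'}(t-)\Big).$$
Away from atoms,
$$dA_i=d\Lambda_C+\sum_{j\ne i}g_i^j\,d\Lambda_j-dt,\tag{2}$$
$$dA_C=\sum_j\big(p_j+(1-p_j)g_C^j\big)\,d\Lambda_j-dt.\tag{3}$$
The jump $\Delta A_a(t)\ge0$ is the expected premium that $a$ receives from others' concessions at $t$, given that $t$ is reached.

Thus $u_a$ is right-continuous, has bounded variation, and jumps only upward. By Lemma 1, $g_a=\sup_tu_a(t)$. We call $t$ *optimal* for $a$ if $u_a(t)=g_a$. The optimal dates form a closed set.

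**Proof roadmap.** Each argument proceeds by induction on $n$ and works backward from the last concession. Lemma 2 collects basic restrictions. Lemma 3 replaces regularity assumptions by showing that a peripheral who waits can imitate a weaker one.

**Lemma 2.**

(a) *There is a first date $T<\infty$ at which all posteriors equal one.*

(b) *Every date in $S_a$ is optimal for $a$. If $a$ has an atom at $t$, then $\Delta A_a(t)=0$. The center and a peripheral never have atoms at the same date.*

(c) *If $t>0$ is optimal for some player, some peripheral has mass in $(t-\varepsilon,t]$ for every $\varepsilon>0$.*

(d) *The center has no atom after date zero, and $\Lambda_C$ is 1-Lipschitz on $[0,\infty)$.*

(e) *On an interval without atoms, the measure $dA_a$ vanishes on the set of dates optimal for $a$.*

*Proof.* (a) Each $\Lambda_a$ is bounded, so the total mass after $t$ tends to zero. For large $t$, the term $-dt$ then makes every plan later than $t+1$, including $\infty$, worse than $u_a(t)$.

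(b) A plan to concede at $t$ yields at most $u_a(t)$. So almost every planned date is optimal, and the first claim follows by closedness. For a peripheral, the plan yields strictly less than $u_i(t)$ if $\Delta A_i(t)>0$. This applies in particular at an atom of $C$, and the other claims follow.

(c) Otherwise $u_C$ is strictly decreasing on some $(t-\varepsilon,t]$. Then $C$ has no mass there either, so every $u_a$ is strictly decreasing there.

(d) An atom of $C$ at $t>0$ makes every $u_i$ jump. No peripheral then has mass in some $(t-\varepsilon,t]$, contradicting (c). By (c), every positive $t\in S_C$ is optimal for some peripheral. Equation (2) then bounds the upper right derivative of $\Lambda_C$ at $t$ by one. Off $S_C$ the derivative is zero. A continuous nondecreasing function with these properties is 1-Lipschitz.

(e) Measure time by the clock $t+\sum_a\Lambda_a(t)$. The functions $\Lambda_a$ and $u_a$ are Lipschitz in this clock, and the derivative of $u_a$ vanishes at almost every maximizer. ∎

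**Lemma 3 (Imitation).** *Let $i\ne j$ be peripherals and $b<c$, where $b=0-$ is allowed. Suppose that $c$ is optimal for $j$ and that $i$ has no mass in $(b,c]$. Suppose also that $g_i^J\ge g_j^J$ after almost every concession in $(b,c]$ by a set $J$ of other peripherals. Then*
$$\frac{u_i(c)-u_i(b)}{\omega_i(b+)}\ \ge\ \frac{u_j(c)-u_j(b)}{\omega_j(b+)}\ \ge\ 0,$$
*with both denominators equal to one if $b=0-$. The first inequality is strict if $j$ has mass on a set of dates in $(b,c]$ at which $g_i^j>0$.*

*Proof.* Condition on no concession through $b$ and on $j$'s planned date $\tau$. Let $i$ wait through $c$.

If $\tau>c$, then $i$ faces the events that $j$ would face by waiting through $c$, and he values each at least as highly.

If $\tau\le c$, he obtains at least what $j$ obtains by conceding at $\tau$, plus his own continuation premium if $\tau$ is reached. Almost surely $u_j(\tau-)=u_j(\tau)=u_j(c)$.

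Averaging over $\tau$ gives the inequality. Strictness follows because, with positive probability, nobody else concedes by $\tau$. ∎

### A.2 Proof of Proposition 1

We prove three statements by induction, allowing priors equal to one. In them, $m$ and $\delta$ are evaluated at the priors, and $x_*=\min_ax_a$.

- **(H1)** There is a first date $t^*$ with $x_a(t^*)=x_*$ for all $a$. Afterward, $x_a(t)=(x_*-t+t^*)^+$.
- **(H2)** A most reputable peripheral has the highest premium among the peripherals. It is positive if and only if he is strictly more reputable than $C$.
- **(H3)** All premia are at most $(n+1)\delta$. If $x_*>0$, then $g_i=(x_C-m)^++O(\delta^2)$ for every peripheral, with a constant depending only on $r$ and the stakes.

For $n=1$ these follow from AG, and they are immediate if a prior equals one. Let $n\ge2$ and assume them for smaller stars.

**Lemma 4.** *Suppose $t_0>0$ is optimal for some peripheral and $x_a(t_0)=\ell$ for all $a$. Then $x_C(t)>\ell$ for $t<t_0$. On some interval $[t_1,t_0]$ with $t_1<t_0$, every $\Lambda_a$ is Lipschitz and, almost everywhere,*
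$$\lambda_C=1+O(\delta(t)),\qquad \sum_jp_j\lambda_j=1+O(\delta(t)).\tag{4}$$

*Proof.* Suppose $x_C(t)=\ell$ on some $[b,t_0]$ with $b<t_0$. By (H2), all peripherals' continuation premia vanish there. Every $u_i$ is then strictly decreasing there, a contradiction.

Hence $S_C$ accumulates at $t_0$ from the left. So $\Delta A_C(t_0)=0$, nobody has an atom at $t_0$, and $\delta(t)\to0$ as $t\uparrow t_0$.

Choose $t_1\in S_C$ close to $t_0$. Suppose $(b,c)\subset[t_1,t_0]$ is a component of the complement of $S_C$. For $t\in(b,c]$, the inequality $u_C(t)\le u_C(b)$ bounds the peripherals' total mass in $(b,t]$ by a constant times $t-b$. Their continuation premia are uniformly small by (H3), so $u_i(t)<u_i(b)$ for every $i$. Then no peripheral has mass in $(b,c]$, contradicting Lemma 2(c).

Thus $u_C$ is constant on $[t_1,t_0]$. This excludes atoms, and (3) gives the Lipschitz property and the second estimate. Almost everywhere some $\lambda_i$ is positive. For that peripheral $A_i'=0$, which gives the first estimate. ∎

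**Step 1: (H1).** Let $t_0$ be the smallest date such that $x_a(t)=T-t$ for all $a$ and all $t\in[t_0,T]$. Put $\ell=T-t_0$, and suppose that $\ell<x_*$. Then $t_0>0$, since otherwise every player has an atom at zero. The date $t_0$ lies in some peripheral's support, so Lemma 4 applies. Let $\mu(t)=\min_jx_j(t)$, the minimum over peripherals.

First, $\mu(t)>\ell$ for $t<t_0$. Otherwise some $i$ first reaches $\ell$ at a date $b<t_0$, and $b\in S_i$. By Lemma 2(c), some $j$ has mass in $(b,t_0)$. On this interval $i$ is a most reputable peripheral and is strictly more reputable than $C$. Apply Lemma 3, using (H2), with $c$ the last point of $S_j$ in $(b,t_0]$. It gives $u_i(c)>u_i(b)$, a contradiction.

Let $Z$ be the set of dates in $[t_1,t_0]$ that are optimal for some peripheral attaining $\mu$. It is closed, and $\mu$ is locally constant off $Z$. So $Z$ accumulates at $t_0$ from the left.

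In the rest of this step, all quantities are evaluated along the path. Define
$$G_j=(x_C-m_{-j})^+,\qquad h=\max_j\lambda_jG_j,\qquad E(t)=\int_t^{t_0}\delta .$$
By (4), $|x_C-m|=O(E)$. By (H3) and (2),
$$A_i'=\lambda_C-1+\sum_j\lambda_jG_j-\lambda_iG_i+O(\delta^2).$$
Almost everywhere, $h$ is attained by some $j$ with $\lambda_j>0$, for whom $A_j'=0$. Subtracting his equation gives
$$A_i'=h-\lambda_iG_i+O(\delta^2)\quad\text{for every }i.\tag{5}$$

We first bound $h$ from above. At almost every date in $Z$, some $i$ attaining $\mu$ has $A_i'=0$. For him $G_i\le|x_C-m|$, so $h=O(E+\delta^2)$.

Now let $(b,c)$ be a component of the complement of $Z$ with $b\in Z$. Take $i$ who attains $\mu(b)$ and for whom $b$ is optimal. He has no mass in $(b,c]$, and $u_i(c)\le u_i(b)$. So (5) gives $\int_b^ch=O(\int_b^c\delta^2)$. Adding up,
$$\int_t^{t_0}h=o(1)\,E(t)\quad\text{as }t\uparrow t_0\text{ in }Z.\tag{6}$$

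Next we bound $h$ from below. Near $t_0$ and where $G_j>0$, (4) gives
$$G_j'=-\lambda_C+\frac{\sum_kp_k\lambda_k-p_j\lambda_j}{1-p_j}\ge\kappa_j\Big(\frac12-\lambda_j\Big).$$
Multiply by $G_j$ and integrate. Since $G_j(t_0)=0$, we obtain $\int_t^{t_0}G_j\le2\int_t^{t_0}h$.

The identity $x_C-m_{-j}=x_C-m+\kappa_j(x_j-m)$, applied to a least reputable $j$, shows that $\delta=O(\max_jG_j+|x_C-m|)$. Hence
$$E(t)=O\Big(\int_t^{t_0}h\Big)+O\big((t_0-t)E(t)\big).$$
With (6), this forces $E(t)=0$ for some $t<t_0$. By (4), all rates then equal one on $[t,t_0]$. This contradicts the choice of $t_0$ and proves (H1).

It follows that every $u_a$ is constant on $[t^*,T]$ and decreasing afterward. If $x_*>0$, then $t^*$ is optimal for everyone.

**Step 2: (H2).** Suppose $x_C\le x_1$. Then $C$ has no mass in $[0,t^*]$ and is most reputable throughout. So $dA_i=-dt$ there, which gives $t^*=0$ and $g_i=0$ for all $i$.

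Suppose $x_1<x_C$. Then peripheral 1 has no mass in $[0,t^*]$ and is most reputable throughout. Each $j$ has an optimal date $c\le t^*$. Lemma 3 with $b=0-$ gives $g_1\ge g_j$.

If $C$ has an atom at zero, then $g_1>0$. Otherwise choose a positive $t\in S_C$ with $x_C(t)>x_1$. Some $j$ has mass in $(0,t]$, where $g_1^j>0$. The strict part of Lemma 3 gives $g_1>0$.

**Step 3: (H3).** Each player has mass at most $\delta$ in $[0,t^*]$, which proves the first claim. Let $x_*>0$. We may take $\delta$ small. Since $u_a(t^*)=g_a\ge0$, we have $t^*=O(\delta)$. So $\omega_a=1+O(\delta)$ on $[0,t^*]$, and
$$g_i=x_C-x_*-t^*+O(\delta^2),\qquad g_C=m-x_*-t^*+O(\delta^2).$$

Some player has premium zero. To see this, take the first date in $\bigcup_aS_a$. Choose a player with an atom there if there is one, and otherwise any player whose support contains that date. This player receives no concession up to and including an optimal date.

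Since all premia are nonnegative, $x_*+t^*=\min\{x_C,m\}+O(\delta^2)$. This proves (H3).

**Step 4: Payoffs.** Return to priors below one. If $z_C\ge z_1$, Step 2 gives $t^*=0$. If $z_1=z_n>z_C$, no peripheral has mass in $[0,t^*]$, so $t^*=0$ by Lemma 2(c). In both cases (H1) determines the profile. It is an equilibrium because every $u_a$ is constant on $[0,T]$ and players with atoms have $\Delta A_a(0)=0$. Its premia are the benchmark ones.

In the remaining case $t^*>0$, since otherwise both $C$ and $n$ have atoms at zero. Let $\sigma$ be the earliest planned date of a peripheral, capped at $t^*$, and let peripheral 1 wait until $t^*$. Given $\sigma$, the center concedes by $\sigma$ with probability $1-z_C/z_C(\sigma)$. If she does not, his continuation premium is at most $1-z_C(\sigma)/z_1$, by induction. Without discounting, his expected premium is thus at most $1-z_C/z_1$. Delay has positive probability, so $g_1<1-z_C/z_1$. ∎

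We record a consequence of Lemma 4 for the case $t^*>0$:
$$x_C(t)>m_{-j}(t)\quad\text{for }t<t^*\text{ near }t^*\text{ and each least reputable }j.\tag{7}$$
Indeed, (4) gives $x_C(t)-m(t)=O((t^*-t)^2)$ and $m(t)-x_1\sim t^*-t$. Also $m(t)-m_{-j}(t)\ge\kappa_jp_1(m(t)-x_1)$.

### A.3 Proof of Proposition 2

**Lemma 5.** *Assume (E).*

(a) *If $x_k>x_1$, then $U_k(\ell)>U_{k-1}(\ell)$ for all $\ell>x_1$.*

(b) *On $(x_1,x_k)$, $0<U_k'/U_k\le\nu_k/\Pi_k$. Hence $\bar z\le\Phi\le z_1$.*

(c) *$\Phi$ is continuous and nondecreasing in $z_2,\dots,z_n\in(0,z_1]$.*

*Proof.* All $U_k$ are positive by (1). Write $\nu=\nu_k$ and $D_k=U_k-U_{k-1}$. Where $\nu\ge1$ we have $\nu_{k-1}=\nu-1$, and
$$D_k'=\Big(\frac{\nu}{\Pi_k}-\nu+1\Big)D_k+\Big(\frac{\nu}{\Pi_k}-\frac{\nu-1}{\Pi_k-1}\Big)U_{k-1}+(\nu-2)^+D_{k-1}.$$
The middle term is positive because $\nu<\Pi_k$. Where $\nu=0$, $D_k$ is constant. Induction on $k$ gives (a) and the upper bound in (b). Integrating that bound gives $\Phi\ge\bar z$.

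Put $v_k=U_k/\Pi_k$ and $e_k=v_k-D_k=\Pi_{k-1}(v_{k-1}-v_k)$. For $\nu\ge1$, equation (1) reads
$$U_k'=v_k+(\nu-1)e_k.\tag{8}$$
Let $\theta=\Pi_{k-1}/\Pi_k$. Where $\nu\ge2$,
$$e_k'=\Big(\frac1{\Pi_{k-1}}-\theta(\nu-1)\Big)e_k+(1-\theta)v_k+(\nu-2)e_{k-1}.$$
Since $e_k(x_1)>0$, induction gives $e_k>0$ wherever $\nu\ge2$. This completes (b).

Lowering any of $z_2,\dots,z_n$ weakly raises every $\nu_k$. By (8), the new solution is a supersolution of the old system. In (1), $U_k'$ is nondecreasing in $U_{k-1}$, so comparison for $k=2,\dots,n$ in turn gives monotonicity. Continuity follows from Gronwall's inequality. ∎

We prove Proposition 2 by induction, together with three properties of every equilibrium under (E).

- **(P1)** $g_1\ge\dots\ge g_n=(1-z_C/\Phi^0)^+$.
- **(P2)** If $z_C\le\Phi^0$, then $g_C=0$.
- **(P3)** If $z_C<\Phi^1$ and $z_j>z_n$, then $g_j>0$.

They hold in the cases covered by Proposition 1(1), including $n=1$. In the other cases, peripheral 1 remains present and most reputable until $t^*$, so continuation games satisfy (E).

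Say that a concession *exposes* the center if it leaves her posterior strictly below the threshold of the remaining peripherals. By (P1), this happens exactly when a least reputable remaining peripheral gets a positive premium. Define
$$G(\ell,y)=1-\frac{U_{n-1}(\ell)}y,\qquad \varphi(\ell,y)=\frac{\nu}{\Pi}-(\nu-1)G(\ell,y),\qquad \nu=\nu_n(\ell).$$
For $\ell\in(x_1,x_n)$, the function $\varphi$ is nonincreasing in $y$, and $\varphi(\ell,U_n)=U_n'/U_n$. So
$$\varphi(\ell,y)>0\quad\text{whenever }y\le U_n(\ell).\tag{9}$$

**Step 1: The stated profile is an equilibrium.** Let $y=1/z_C(t)$. By Lemma 5 the profile is well defined, and $U_{n-1}(\ell)<y\le U_n(\ell)$ on $(0,t^*)$. Every on-path concession leaves the center at or below the new threshold. An equilibrium continuation therefore exists and gives her premium zero. After a single concession, it gives each remaining active peripheral the premium $G$, and each inactive one at least $G$.

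In both phases $\lambda_C+(\nu-1)\lambda G=1$. Hence $A_i'=0$ for active peripherals and $A_i'\ge\lambda G>0$ for inactive ones. For the center, $A_C'=\lambda\nu/\Pi-1$. This is zero when she is active, and equals $\lambda\varphi>0$ when she waits. So each $u_a$ rises until $a$ becomes active, is constant until $T$, and then falls.

In cases (i) and (ii), at most one player has an atom. In case (iii), exactly $n-1$ and $n$ do, and $G(\ell_0,1/z_C)=0$. Thus every player with an atom has $\Delta A_a(0)=0$, and the profile is an equilibrium.

Date zero is optimal for $n$, and for $C$ in case (i). This gives the formula for $g_n$ and (P2). Let $i<j$. If $i$ has an atom, so does $j$, and both premia are zero. Otherwise Lemma 3, applied up to the date at which $i$ becomes active, gives $g_i\ge g_j$.

For (P3), either $n$ has an atom whose realization exposes the center, or $j$ is initially inactive. Either way $g_j>0$.

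**Step 2: The final segment of an arbitrary equilibrium.** Let $\ell(t)=\max_jx_j(t)$ and $y(t)=1/z_C(t)$. Let $t_0\le t^*$ be the smallest date such that:

- $x_j(t)=\min\{x_j,\ell(t)\}$ for all $j$ on $[t_0,t^*]$;
- there are no atoms in $(t_0,t^*]$;
- $y(t)>U_{n-1}(\ell(t))$ on $(t_0,t^*)$.

The date $t^*$ has these properties, and the minimum exists by right-continuity.

On $[t_0,t^*]$ the level is strictly decreasing. Otherwise the right endpoint of a maximal flat stretch lies in $S_n$ and violates Lemma 2(c). So all these dates are optimal for $n$.

Regard $s=t^*-t$ and $y$ as functions of $\ell$. By (P1), $dA_n=0$ reads
$$ds=d\log y+(\nu-1)G\,d\ell.\tag{10}$$
By (P2), the measure $dA_C$ corresponds to
$$\frac{\nu}{\Pi}\,d\ell-ds=\varphi\,d\ell-d\log y.$$
Lemma 2(e) gives $d\log y=\varphi\,d\ell$ on $S_C$, and $d\log y=0$ off $S_C$.

Whenever $y\ge U_n$, the slope of $\log y$ is therefore at most that of $\log U_n$. Since $y=U_n$ at $\ell=x_1$, we have $y\le U_n$ throughout. By (9), $u_C$ is nondecreasing on $[t_0,t^*]$ and strictly increasing off $S_C$.

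Consequently there is a level $\hat\ell\le\ell(t_0)$ such that $y=U_n(\min\{\ell,\hat\ell\})$. Dates with $\ell>\hat\ell$ are not optimal for $C$. Equation (10) gives the stated rates, and it requires $\nu\ge2$ for $\hat\ell<\ell<\ell(t_0)$.

We next show that $t_0=0$. Suppose $t_0>0$, and let $M=\{j:x_j>\ell(t_0)\}$. These are the peripherals with mass in $[0,t_0]$, and each has $x_j(t_0)=\ell(t_0)$.

**Step 3: The case $t_0=t^*$ or $y(t_0)>U_{n-1}(\ell(t_0))$.** We claim that some interval $I=[t_1,t_0]$ with $t_1<t_0$ has two properties. It contains no atoms, and at each of its dates before $t_0$, a concession by a least reputable peripheral exposes the center.

If $t_0=t^*$, this follows from Lemma 4, (7) and Lemma 5(b).

Otherwise, note that $j$ cannot have an atom at a date $t>0$ at which his concession exposes the center. Every other $u_a$ would jump at $t$, so nobody else would have mass in some $(t-\varepsilon,t]$. Then $u_j$ would be strictly decreasing there. This excludes atoms at $t_0$. By continuity, every concession by a member of $M$ near $t_0$ exposes the center, which proves the claim.

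Let $\mu(t)=\min_{j\in M}x_j(t)$. Let $Z$ be the set of dates in $[0,t_0]$ that are optimal for some member of $M$ attaining $\mu$. Then:

$(*)$ *If $b\in Z$ and $\mu$ is constant on $[b,c]\subset[0,t_0]$, then $\ell$ is constant on $[b,c]\cap I$.*

To see this, take $i\in M$ who attains $\mu(b)$ and for whom $b$ is optimal. He has no mass in $(b,c]$. If $\ell$ falls on $[b,c]\cap I$, some $j$ has mass there at dates when he is least reputable, and $g_i^j>0$ at those dates. By (P1), Lemma 3 applies up to the last point of $S_j$ in $(b,c]$. It contradicts the optimality of $b$.

The set $Z$ accumulates at $t_0$ from the left. Otherwise $\mu=\ell(t_0)$ just before $t_0$, and the first date at which $\mu$ takes this value lies in $Z$. By $(*)$, $\ell$ is then constant just before $t_0$, contradicting Lemma 2(c).

Fix $t\in Z\cap I$ with $t<t_0$. We show that $\ell-\mu$ is nondecreasing on $[t,t_0]$. By $(*)$, it is constant on each component of the complement of $Z$.

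On $Z$, take densities with respect to the clock of Lemma 2(e). Let $i$ attain $\mu$ with the date optimal for him, and let $j$ attain $\ell$. Almost everywhere, the derivative of $\ell-\mu$ is $\lambda_i-\lambda_j$. If $\lambda_j>0$ and $j\ne i$, both players are indifferent, so
$$0=\sum_{k\ne i,j}\lambda_k(g_i^k-g_j^k)+\lambda_jg_i^j-\lambda_ig_j^i .$$
The sum is nonnegative by (P1).

Let $\Phi_{-k}$ be the current threshold without $k$, and put $q=1-1/(y\Phi_{-j})>0$. By (P1), $g_i^j\ge q$. Lemma 5(c) gives $\Phi_{-i}\le\Phi_{-j}$. Since $j$ is least reputable, (P1) then gives $g_j^i\le q$ wherever $\lambda_i>0$. Hence $\lambda_j\le\lambda_i$, as required.

Since $\ell-\mu$ is nonnegative and vanishes at $t_0$, it vanishes on $[t,t_0]$. The three properties in Step 2 then extend to $t$, contradicting the choice of $t_0$.

**Step 4: The case $t_0<t^*$ and $y(t_0)=U_{n-1}(\ell(t_0))$.** Here $y(t_0)<U_n(\ell(t_0))$, so $t_0$ is not optimal for $C$. She therefore has no mass in some $I=(t_0-\varepsilon,t_0]$. Peripherals' posteriors on $I$ are no higher than at $t_0$. By Lemma 5(c), no single concession in $I$ exposes the center. Away from atoms, then,
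$$dA_i=-dt\quad\text{on the dates in }I\text{ at which }i\text{ is least reputable.}\tag{11}$$

We claim also that $\Delta A_i(t)=0$ whenever $t\in I$ and $x_i(t-)=\ell(t-)$. Suppose not. Then $i$ has no atom at $t$, so at $t$ he is least reputable, and strictly less reputable than every peripheral with an atom. Some set $J$ of those peripherals exposes the center by conceding together, and $|J|\ge2$.

Pick $j\in J$ and consider the continuation after only $J\setminus\{j\}$ concedes. Removing $j$ from this game exposes the center. By Lemma 5(c), so does removing $i$. So (P3) gives $j$ a positive premium in this game. Hence $\Delta A_j(t)>0$, contradicting Lemma 2(b).

Now let $i$ be least reputable at an interior date $t$ of $I$, and suppose $t\notin S_i$. He remains least reputable until the next point $t'$ of $S_i$. Moreover $t'\le t_0$, because the level falls immediately after $t_0$. By (11) and the claim, $u_i(t')<u_i(t)$, which is impossible.

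So every interior date of $I$ is optimal for each peripheral who is least reputable at that date. The derivative of $u_i$ is then zero at almost every date at which $i$ is least reputable. By (11), it is negative at almost every such date. Hence these dates form a Lebesgue-null set for each $i$. But the $n$ sets cover $I$, a contradiction.

**Step 5: Date zero.** We now have $t_0=0$. Put $\ell_0=\ell(0)>x_1$. Then
$$U_{n-1}(\ell_0)\le y(0)=U_n(\hat\ell).$$
The peripherals with atoms are those with $x_j>\ell_0$.

If $C$ has an atom, no peripheral does, and date zero is optimal for her. So $\hat\ell=\ell_0=x_n$, which is case (i). Otherwise $y(0)=1/z_C$, and there are three possibilities.

- *At most one peripheral has an atom.* Then $\ell_0\ge x_{n-1}$, so $\Phi^0\le z_C\le\Phi^1$. Since $\nu\ge2$ on $(\hat\ell,\ell_0)$, we have $\ell_0=\max\{\hat\ell,x_{n-1}\}$. This is case (ii) or the boundary of case (i).
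- *Exactly two have atoms.* Then $x_{n-2}\le\ell_0<x_{n-1}$. The condition $\Delta A_n(0)=0$ forces $U_{n-1}(\ell_0)=1/z_C$. Hence $\Phi^1<z_C\le\Phi^2$, which is case (iii).
- *At least three have atoms.* With positive probability, among $n$'s rivals exactly $n-1$ and $n-2$ concede. This exposes the center, because $U_{n-2}(\ell_0)<U_{n-1}(\ell_0)\le1/z_C$. So $\Delta A_n(0)>0$, a contradiction.

Every equilibrium is therefore the stated one, and none exists when $\Phi^2<z_C<z_1$. ∎

### A.4 Proof of Proposition 3

By Proposition 1, we may assume $z_1>\max\{z_C,z_3\}$. Peripheral 1 then has no mass in $[0,t^*]$. Let $\{i,j\}=\{2,3\}$, in either order. In this subsection $x_2,x_3,x_C$ denote current values, not priors. Put
$$\beta_i=\frac{\pi_i}{\pi_1+\pi_i},\qquad \gamma_i=1-\exp\big(x_1+\beta_i(x_i-x_1)-x_C\big).$$
By Proposition 2 for two peripherals, $g_i^j=\gamma_i^+\le g_1^j$, and $g_C^j=0$ if $\gamma_i\ge0$. Note that $\gamma_i>0$ means $x_C>m_{-j}$.

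**Step 1: A planar system.** Let $\varphi=p_2\gamma_2+p_3\gamma_3-\gamma_2\gamma_3$, and let $s=t^*-t$. Consider paths, indexed by a parameter $\tau$ that runs backward in time, with
$$\frac{dx_i}{d\tau}=\gamma_i,\qquad \frac{dx_C}{d\tau}=\chi\varphi,\qquad \frac{ds}{d\tau}=\chi\varphi+\gamma_2\gamma_3.\tag{12}$$
Here $\chi\in\{0,1\}$ indicates whether $C$ is active. Then
$$\frac{d\gamma_i}{d\tau}=(1-\gamma_i)(\chi\varphi-\beta_i\gamma_i).\tag{13}$$

For any measurable $\chi$, the inequalities $\gamma_2,\gamma_3,\varphi>0$ persist as $\tau$ increases. Indeed, while $\varphi\ge0$ we have $d\gamma_i/d\tau\ge-\gamma_i$. Near a point with $\varphi=0$, both $\gamma_i$ fall, so $\varphi/(\gamma_2\gamma_3)=p_2/\gamma_3+p_3/\gamma_2-1$ rises.

For $\chi=1$, the Jacobian of (13) at the origin is
$$\begin{pmatrix}p_2-\beta_2&p_3\\p_2&p_3-\beta_3\end{pmatrix}.$$
Its determinant is $-p_1\beta_2\beta_3<0$, and its off-diagonal entries are positive. So the origin is a saddle with a positive unstable eigenvector. By the stable manifold theorem, exactly one orbit leaves the origin into the positive quadrant. Call it the *saddle path*. It has $\varphi>0$ near the origin, and hence throughout.

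The function $\sum_{i=2,3}(p_1+p_i)\gamma_i$ has derivative $p_1(p_2\gamma_2+p_3\gamma_3)+O(|\gamma|^2)$. So the saddle path stays away from the origin as $\tau\to\infty$, and $x_2+x_3\to\infty$ along it. By contrast, if $\chi=0$ from some point on, both $\gamma_i$ tend to zero exponentially and $x_2,x_3,s$ have finite limits.

**Step 2: Construction.** Start at $x_2=x_3=x_C=x_1$ and move backward in time. Freeze each of the three coordinates when it reaches its prior value.

- While neither peripheral is frozen, follow (12), starting on the saddle path. Set $\chi=1$ until $C$ is frozen and $\chi=0$ afterward.
- If peripheral $i$ is frozen first, continue with $dx_C=ds$ and $dx_j=ds/p_j$. Along this segment $\gamma_i$ increases.

Stop when two coordinates are frozen or when $\tau=\infty$. By Step 1 this happens at a finite $s$. Call that point date zero, and assign atoms to cover any remaining distance to the priors.

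By (2) and (3), active players are indifferent. A frozen peripheral has $dA_i=\gamma_i\,d\Lambda_j\ge0$, and a frozen center has $dA_C=\varphi\,d\tau>0$. Also $dA_1\ge0$, because $g_1^j\ge g_i^j$. Either at most one player has an atom, or peripherals 2 and 3 do and $\gamma_2(0)=\gamma_3(0)=0$. So this is an equilibrium.

**Step 3: Atoms and pauses.** Consider any equilibrium. Suppose $j$ has an atom at $t\in(0,t^*]$. Then $C$ has no mass in some $(t-\varepsilon,t]$. Since $u_j(t-)=g_j$, peripheral $i$ has mass arbitrarily close to $t$ on the left. So $\Delta A_i(t)=0$ and $\gamma_i(t)\le0$. But then $\gamma_i\le0$ on $(t-\varepsilon,t]$, so $u_i$ is strictly decreasing there, a contradiction.

There are thus no atoms in $(0,t^*]$, and Lemma 2(c) implies that $S_2\cup S_3$ covers $[0,t^*]$. Off $S_i$, the indifference of $j$ gives $d\Lambda_C=dt$, so $dA_i=\gamma_i^+d\Lambda_j\ge0$. Hence $u_2$ and $u_3$ are nondecreasing on $[0,t^*]$.

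Let $t_1=\max\{\min S_2,\min S_3\}$. Before $t_1$ only one peripheral concedes, and $\lambda_C=1$. On $[t_1,t^*]$ both are indifferent, so
$$\gamma_2^+\,d\Lambda_3=\gamma_3^+\,d\Lambda_2.\tag{14}$$

**Step 4: Uniqueness.** Suppose first that $t_1<t^*$. By (7), at each date just before $t^*$ at least one $\gamma_i$ is positive. In fact both are. Near such a date with $\gamma_i\le0<\gamma_j$, equation (14) and Lemma 4 make $\lambda_i$ close to zero and $\lambda_C$ close to one. So $\gamma_i$ is strictly decreasing there. It would stay negative and decreasing until $t^*$, contradicting $\gamma_i(t^*)=0$.

Let $(t_0,t^*)$ be the maximal interval of this form within $(t_1,t^*)$ on which both are positive. By (14), we can define $\tau$ on it by $d\tau=dx_2/\gamma_2=dx_3/\gamma_3$. Equations (2) and (3) and Lemma 2(e) give (12), with $\chi$ the indicator of $S_C$.

By Lemma 4, $\chi=1$ near $t^*$, so the path starts on the saddle path. By Step 1, $\varphi>0$ throughout. Hence $dA_C=(1-\chi)\varphi\,d\tau\ge0$, and once $C$ is active she remains active.

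If $\tau\to\infty$ as $t\downarrow t_0$, then $C$ is inactive just after $t_0$ and $\gamma_2(t_0)=\gamma_3(t_0)=0$. The date $t_0$ is not optimal for her. Were $t_0>0$, she would have no mass just before it, and both $\gamma_i$ would be nonpositive there. Then $u_2$ and $u_3$ would be strictly decreasing there, contrary to Step 3. So $t_0=0$ and $C$ has no atom. This is the construction stopped at $\tau=\infty$.

Otherwise both $\gamma_i$ are positive at $t_0$, so $t_0=t_1$. If $t_1=0$, Lemma 2(b) allows at most one atom, and allows one for $C$ only if she is active throughout. This is the construction stopped when a second coordinate freezes.

Finally, suppose $t_1>0$, including the case $t_1=t^*$. One peripheral $i$ is at his prior on $[0,t_1]$, and $\lambda_C=1$ there. So $t_1\in S_C$, and $C$ is active throughout. On $[0,t_1)$ we have $\gamma_i>0$, so (3) gives $\lambda_j=1/p_j$. At most one of $j$ and $C$ has an atom. This is again the construction. ∎

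### A.5 Proof of Proposition 4

Let $\hat t=\min S_C$. The equilibria of Propositions 2 and 3 have three properties.

1. The center's continuation premium after any on-path concession by peripherals is zero.
2. For all $t\ge0$, $x_C(t)\le m(t)$. Under (E), this follows from $y\le U_n(\ell)$ and Lemma 5(b). For $n=3$, it follows from $dx_C\le dm$ in the backward construction.
3. Any $j$ with mass in $[0,\hat t]$ has $x_j(\hat t)>m(\hat t)$. Under (E), he is least reputable and $\hat t<t^*$. For $n=3$, we have $m(\hat t)\ge x_C(\hat t)>m_{-j}(\hat t)$.

**Part 1.** By the first property,
$$g_C=u_C(\hat t)\le\sum_jp_j\Big(1-\frac{z_j}{z_j(\hat t)}\Big).$$
If a term is positive, then $C$ has no atom, and the other two properties give $z_j(\hat t)<z_C(\hat t)=z_C$. So each term is at most $p_j(1-z_j/z_C)^+$, and is strictly smaller when $z_j<z_C$. If $z_C\le z_n$, both $g_C$ and $g_C^{AG}$ are zero.

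**Part 2.** By the second property, $z_C(0)\ge\bar z$. So $C$ concedes at date zero with probability at least $(1-z_C/\bar z)^+$. Every peripheral's premium is at least this probability. Comparing it with $(1-z_C/z_i)^+$ proves the claim.

**Part 3.** A peripheral $j$ strictly loses exactly when $z_j(1-g_j)>z_C$. Suppose $j$ does, and let $i<j$. Then $z_i\ge z_j>z_C$, so neither has an atom.

Let $\sigma$ be the first moment at which $i$ is least reputable among the remaining peripherals, taken after any immediate concession by $C$. By Step 1 of Appendix A.3, waiting until $\sigma$ and then conceding is optimal for both $i$ and $j$.

Represent $j$'s behavior by one independent unit exponential variable: he concedes when his hazard, accumulated over all stages, exceeds it. With probability $z_j/z_i$ the variable exceeds $x_j-x_i$, and he does not concede before $\sigma$. On this event, $i$'s premium from waiting until $\sigma$ is $g_j$. On its complement the premium is at most one. Hence
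$$z_i(1-g_i)\ge z_j(1-g_j)>z_C,$$
so $i$ strictly loses too. Peripheral 1 strictly loses by Proposition 1, and $n$ does not lose by Part 2. ∎

### A.6 Proof of Proposition 5

Fix $\eta>0$ and let $\ell(t)=x_n-t/\eta$. In a preliminary phase the center waits, and each remaining peripheral with $x_j>\ell(t)$ concedes at rate $1/\eta$. End the phase as soon as $z_C\le\Phi^1$, with thresholds computed from the current posteriors of the remaining peripherals. This happens before the level reaches $x_1$ and while at least two peripherals remain. The phase therefore lasts $O(\eta)$.

When it ends, $\Phi^0\le z_C$. If it ends through the drift of posteriors, this holds because $z_C=\Phi^1$. If it ends through a concession, the new $\Phi^0$ is the previous $\Phi^1$. So Proposition 2 supplies an equilibrium continuation, and by (P1) it gives every least reputable peripheral premium zero. Play that continuation. After any concession by $C$, let the peripherals wait.

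Conceding during the phase yields a premium of at most zero. Waiting yields the continuation premium, up to $O(\eta)$. Waiting is therefore optimal up to $O(\eta)$ for everyone. A peripheral is asked to concede only after he has become least reputable, and he stays least reputable until the phase ends. His continuation premium is then zero, so conceding is also optimal up to $O(\eta)$. Take $\eta$ small. ∎
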